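# Minimal generators of Cox rings of rational surfaces with a nef or integral anticanonical divisor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth rational surface such that $-K_X$ is nef or $|-K_X|$ contains an integral curve. We determine the number of minimal generators of the Cox ring of $X$ in every divisor class. We assume neither finite generation nor characteristic zero, and the Picard number is arbitrary. This replaces the list of possible degrees given by Artebani and Pérez Garbayo with an exact answer. It also corrects that list for Halphen surfaces with a reducible multiple fibre.

## 1. Introduction

Let $X$ be a smooth projective rational surface over an algebraically closed field, with canonical class $K$, Picard number $\rho$ and Cox ring $R(X)=\bigoplus_{D\in\operatorname{Pic}X}H^0(D)$. The *degree* of a class is $\deg D=-K\cdot D$.

For $D\neq0$, call a section of $D$ *decomposable* if it is a sum of products of two sections of nonzero classes. The decomposable sections are spanned by the equations of the non-integral members of $|D|$. Let $b(D)$ be their codimension in $H^0(D)$. By the graded Nakayama lemma, every minimal homogeneous generating set of $R(X)$, finite or not, has exactly $b(D)$ elements of class $D$.

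### Previous results

- Batyrev and Popov [BP] found the generators for del Pezzo surfaces.
- Derenthal [D] gave a recursive method for finding them on weak del Pezzo surfaces with $K^2\ge2$.
- Artebani, Garbagnati and Laface [AGL] found them for extremal rational elliptic surfaces with a section.
- The most general result I know is due to Artebani and Pérez Garbayo [AP]. They work over $\mathbb C$ and assume that $-K$ is nef and $R(X)$ is finitely generated. Their main theorem states that a class with $b(D)>0$ is a negative curve, an element of the Hilbert basis of the nef cone, or an ample class $E-\alpha K$. In the last case $E$ is a $(-1)$-curve, $X$ is elliptic of index $m$, and $2\le\alpha<m$.

The paper [AP] decides only in part which elements of the Hilbert basis occur. It does not decide whether the third type occurs at all.

### The main theorem

Call $X$ *admissible* if $-K$ is nef or $|-K|$ has an integral member. Fix $F\in|-K|$, integral whenever possible. If $K^2=0$, the *index* $m$ is the least $j\ge1$ with $h^0(jF)\geq 2$, and $m=\infty$ if there is none. If $|P|$ is a pencil, let $r(P)$ be the number of its non-integral members.

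A *conic class* is the fibre class of a $\mathbb P^1$-fibration $X\to\mathbb P^1$. It is *special* if there is exactly one singular fibre. A *cubic class* is the pullback of a line under a birational morphism $X\to\mathbb P^2$. It is *special* if the exceptional locus maps to a single point. Conic and cubic classes have degrees 2 and 3.

**Theorem 1.** *Let $X$ be admissible with $\rho\ge3$. Then $b(D)=0$ except in the following cases.*

**(1)** *If $D$ is the class of a negative curve or a special class, then $b(D)=1$.*

**(2)** *If $K^2\ge2$, then $b(-K)=1$ when the set of all $(-2)$-curves has one of these types:*

| $K^2$ | Type |
|---|---|
| 5 | $A_4$ |
| 4 | $D_5$ |
| 3 | $A_5$, $E_6$ |
| 2 | $A_6$, $A_7$, $D_6$, $E_7$, or $A_5$ not contained in a subsystem $E_6\subset K^\perp$ |

**(3)** *If $K^2=1$, then $b(-K)=\max(0,2-r(-K))$.*

**(4)** *Let $K^2=0$. If $m<\infty$, then $b(mF)=\max(0,2-r(mF))$. If $m>1$ and $F$ is integral, then $b(F)=1$. Moreover, let $N$ be a $(-1)$-curve or a special class, and let $c\ge1$. Then $b(N+cF)=1$ when all of the following hold:*

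- **(a)** *$c<m$;*
- **(b)** *$N\cdot G\ge c\deg N$ for every $(-2)$-curve $G\not\subset F$;*
- **(c)** *if $\deg N=2$, every $(-1)$-curve meets some $(-2)$-curve orthogonal to $N$.*

**(5)** *Let $K^2<0$. Let $M\subset\operatorname{Pic}X$ be the monoid generated by the $(-1)$-curves, the $(-2)$-curves, the nef classes of degree 1, and the nef classes that restrict trivially to $F$. Then $b(D)=1$ for every irreducible element $D$ of $M$.*

### What is new

Part (1) was known in the setting of [AP]. So were the del Pezzo case, the extremal case with $m=1$, and some instances of (2)–(4). The following are new.

- The answer is exact in every class, and it holds in every characteristic.
- It covers infinitely generated Cox rings and arbitrarily large Picard number. Corollary 12 gives a Batyrev–Popov theorem for any number of very general points on a cubic.
- The third type in [AP] does occur. When $F$ is integral, the bound $\alpha<m$ improves to $\alpha\le m/3$, which is sharp whenever $3\nmid m$ (Corollary 13).
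- When $F$ is reducible, there can be generators outside the list in [AP], for every $m\ge2$ (Corollary 15).

The inductive pattern of adding $K$ and contracting orthogonal $(-1)$-curves comes from [BP] and [D]. Lemma 2 is a variant of a lemma in [AGL] and [AP]. The main new steps are Lemma 4 and Section 5.

## 2. Preliminaries

All surfaces below are admissible. We write $s_C$ for an equation of an effective divisor $C$, and "free" for "base point free".

**(P1)** An integral curve has nonnegative degree, unless it is $F$ and $K^2<0$. By adjunction, every other negative curve is a $(-1)$-curve or a $(-2)$-curve. A $(-2)$-curve is a component of $F$ or is disjoint from $F$.

If $X\to Y$ is a birational morphism to a smooth surface, then $Y$ is admissible, and no blown-up point lies on a $(-2)$-curve of $Y$. If $\rho(Y)=2$, then $Y=\mathbb F_n$ with $n\le2$. On $\mathbb F_n$ we write $f$ for a fibre, $\sigma$ for a minimal section, and $h=\sigma+nf$.

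**(P2)** (Harbourne [H, Theorem III.1], in any characteristic.) On a rational surface with $|-K|\neq\emptyset$, a nef class of degree $\ge1$ has $h^1=0$, and a nef class of degree $\ge2$ is free.

**(P3)** The Hodge index theorem and the congruence $D^2\equiv\deg D\pmod 2$ give the following. If $K^2>0$, a nonzero nef class has degree $\ge2$, except for $-K$ when $K^2=1$. If $K^2=0$, a class of degree 0 is an integer multiple of $F$ or has square $\le-2$.

**(P4)** For $\rho\ge3$ and $D$ nef, let $c(D)$ be the minimum of $D\cdot E$ over all $(-1)$-curves $E$. By the cone theorem, $D+jK$ is nef for $0\le j\le c(D)$.

Successively contract $(-1)$-curves orthogonal to $D$, stopping when $\rho=2$ or none is left. This gives a *reduction* $\pi:X\to Y$ with $D=\pi^*D_Y$, where $\rho(Y)=2$ or $c(D_Y)\ge1$. Decomposable sections pull back to decomposable sections, so $b(D)\le b(D_Y)$.

**(P5)** *If $F$ is not integral, then $K^2=0$, $m\ge2$, and all components of $F$ are $(-2)$-curves.*

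Indeed, suppose that $-K$ is nef. A component $A$ of a non-integral anticanonical divisor has $p_a(A)=h^0(K+A)=0$. Hence $\dim|A|=\max(\deg A-1,0)$. The non-integral anticanonical divisors thus form finitely many families of dimension at most $\max(K^2-1,0)$. Since $\dim|-K|\ge K^2$, there is an integral member unless $K^2=0$ and $h^0(-K)=1$. The last assertion follows from (P3).

**The values in parts (1) and (3).** If $b(D)>0$, then $|D|$ has an integral member. So $D$ is nef, or $D$ is a negative curve and $b(D)=1$.

For a pencil, $b(P)=\max(0,2-r(P))$. This gives (3). It also gives $b=1$ for special conic classes and $b=0$ for the other conic classes.

The non-integral members of a cubic class are the pullbacks of the lines through the blown-up points. So $b=1$ if the class is special, and $b=0$ otherwise.

**Lemma 2.** *Let $D\neq0$ be free. Suppose that all sections of $D$ vanishing at a point $x$ are decomposable. Then $b(D)\le1$, and $b(D)=0$ if and only if some non-integral member of $|D|$ misses $x$. The hypothesis on $x$ holds if $x$ lies on a $(-1)$- or $(-2)$-curve $\Gamma$ with $D\cdot\Gamma=0$.*

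*Proof.* The sections vanishing at $x$ form a hyperplane. In the last case this hyperplane is $s_\Gamma H^0(D-\Gamma)$. ∎

## 3. Restriction to negative curves

Call a $(-1)$- or $(-2)$-curve $\Gamma$ *$L$-good* if $H^0(L)\to H^0(\Gamma,L|_\Gamma)$ is surjective. If $\Gamma\not\subset F$, then $\Gamma\cap F$ is one reduced point for a $(-1)$-curve and is empty for a $(-2)$-curve.

**Lemma 3.** *Let $D\ne 0$ be nef, and let $\Gamma\not\subset F$ be $(D+K)$-good.*

1. *If $D\ne-K$, every section of $D$ vanishing on $\Gamma\cap F$ is decomposable. In particular, $b(D)=0$ if $\Gamma$ is a $(-2)$-curve.*
2. *If $D$ is free, then $\Gamma$ is $D$-good.*

*Proof.* The restrictions to $\Gamma$ of the elements of $s_FH^0(D+K)$ are exactly the sections of $D|_\Gamma$ vanishing on $\Gamma\cap F$. So a section as in (1) lies in $s_FH^0(D+K)+s_\Gamma H^0(D-\Gamma)$. For (2), add a section of $D$ that does not vanish on $\Gamma\cap F$. ∎

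**Lemma 4.** *Let $F$ be integral, $\rho\ge2$, and $L$ nef. Assume $\deg L\ge2$ or $K^2>0$. Then there is an $L$-good $(-2)$-curve, or there are $\rho-2$ pairwise disjoint $L$-good $(-1)$-curves.*

*Proof.* We use induction on $\rho$ and, for fixed $\rho$, on $c(L)$. For $\rho=2$ there is nothing to prove.

First suppose $K^2=1$ and $L=-K$. Any $(-2)$-curve is good, since $s_F$ does not vanish on it. If there is no $(-2)$-curve, then $X$ is del Pezzo and has eight disjoint $(-1)$-curves $\Gamma$. They are good because $h^0(-K)=2$ and $h^0(-K-\Gamma)=0$.

In all other cases $L$ is free, by (P2) and (P3).

If $c(L)>0$, then $L+K$ is nef. It satisfies the hypothesis, because $\deg(L+K)\ge\deg L$ when $K^2\le0$. Apply induction and Lemma 3(2).

If $c(L)=0$, contract a $(-1)$-curve $E$ with $L\cdot E=0$ to a point $y\in X'$, and apply induction on $X'$. Sections of $L$ are pulled back from $X'$, so strict transforms of good curves are good. There are three possibilities.

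- Induction gives a good $(-2)$-curve. It misses $y$ by (P1), so it remains a good $(-2)$-curve on $X$.
- Induction gives $\rho-3$ disjoint good $(-1)$-curves, and one of them contains $y$. Its strict transform is a good $(-2)$-curve.
- These $\rho-3$ curves all miss $y$. Then we add $E$, which is good because $L$ is free and $L\cdot E=0$. ∎

**Proposition 5.** *Let $F$ be integral and $\rho\ge3$. If $D\ne-K$ is nef, $\deg D\ge2$ and $c(D)\ge1$, then $b(D)=0$.*

*Proof.* Lemma 4 applies to the nonzero nef class $L=D+K$. By Lemma 3(1), we may assume that it gives disjoint $L$-good $(-1)$-curves $\Gamma_1,\dots,\Gamma_{\rho-2}$.

Suppose $K^2\ge2$. Then $-K$ is free, so some $F'\in|-K|$ misses the point $F\cap\Gamma_1$. The space $s_FH^0(L)+s_{F'}H^0(L)$ restricts onto $H^0(\Gamma_1,D|_{\Gamma_1})$. The kernel of the restriction consists of decomposable sections, so $b(D)=0$.

Suppose $K^2\le1$. Then $p_i=\Gamma_i\cap F$, for $i=1,2,3$, are distinct smooth points of $F$. By Lemma 3(1), a section of $D$ vanishing at any one of them is decomposable.

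The curve $F$ is integral of arithmetic genus one, so $\mathcal O_F(p_2)\not\cong\mathcal O_F(p_3)$. Choose $j\in\{2,3\}$ such that $D|_F(-p_1-p_j)$ is nontrivial. This bundle has degree $\ge0$, so its $H^1$ vanishes. Hence $D|_F$ has a section vanishing at $p_j$ but not at $p_1$.

This section lifts to $X$, because $H^1(L)=0$ by (P2). The lift is decomposable. Together with the sections vanishing at $p_1$, it spans $H^0(D)$. ∎

## 4. Anticanonical classes of weak del Pezzo surfaces

**Lemma 6.** *Let $\rho(Y)\ge3$ and $d=K_Y^2>0$. Put $P=-K_Y$ if $d\ge2$, and $P=-2K_Y$ if $d=1$.*

1. *Each connected component of the union of the $(-2)$-curves supports a divisor $B>0$ such that $P-B$ is nef of degree $\ge2$.*
2. *If $Y$ is del Pezzo and $d\ge3$, then any given point is missed by a $(-1)$-curve $B$ such that $P-B$ is nef of degree $\ge2$.*
3. *If $Y$ is del Pezzo and $d=2$, then any two given points are missed by two anticanonical divisors $B_1+\bar B_1$ and $B_2+\bar B_2$. Here all four curves are $(-1)$-curves, and $B_1\cap B_2=\emptyset$.*

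*Proof.* (1) Take the fundamental cycle $B$. It satisfies $B^2=-2$ and $B\cdot G\le0$ for all $(-2)$-curves $G$. For a $(-1)$-curve $E$, the Hodge index theorem gives
$$2B\cdot E-3=(B+E)^2\le1/d.$$
Hence $B\cdot E\le P\cdot E$. So $P-B$ is nonnegative on all negative curves. It is effective by Riemann–Roch, hence nef.

(2) There are two disjoint $(-1)$-curves, and one of them, $B$, misses the point. Any $(-1)$-curve $E$ has $B\cdot E\le1$, because $(B+E)^2\le4/d$. Conclude as in (1).

(3) There are seven disjoint $(-1)$-curves $B_i$. The $(-1)$-curves $\bar B_i\sim-K_Y-B_i$ are also disjoint. So each point lies on at most two of the seven divisors $B_i+\bar B_i$. ∎

Together with (P2), the lemma gives:

> (∗) If $d\ge2$, every point of $Y$ lying on no $(-2)$-curve is missed by a non-integral anticanonical divisor.

**Proposition 7.** *Let $\rho\ge3$, and let $D$ be nef with $\deg D\ge2$ and $b(D)>0$. If $F$ is integral or $c(D)=0$, then $D$ is special or $D=-K$.*

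*Proof.* Take a reduction $\pi:X\to Y$. By (P5), $Y$ has an integral anticanonical curve. Also $b(D_Y)>0$.

If $\rho(Y)\ge3$, then $D_Y=-K_Y$ by Proposition 5. If $Y=\mathbb F_n$, then $D_Y\in\{f,h\}$, since the Cox ring of $\mathbb F_n$ has generators of classes $f,f,\sigma,h$.

Conic and cubic classes were settled in Section 2. It remains to exclude two cases in which $\pi$ is not an isomorphism: $D_Y=-K_Y$, and $D_Y=h$ on $\mathbb F_2$.

Choose $x$ on a $(-1)$-curve contracted by $\pi$. The point $\pi(x)$ lies on no $(-2)$-curve. So a non-integral member of $|D_Y|$ misses it: use (∗) in the first case, and $\sigma$ plus two general fibres in the second. Lemma 2 gives $b(D)=0$. ∎

**Proposition 8.** *If $\rho\ge3$ and $d=K^2\ge2$, then $b(-K)$ is as stated in Theorem 1.*

*Proof.* Let $\Lambda$ be the union of the $(-2)$-curves.

Suppose $\Lambda=\emptyset$. By (∗), the decomposable sections have no common zero. So they restrict onto $H^0(\mathcal O_E(1))$ for any $(-1)$-curve $E$, and $b(-K)=0$.

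If $\Lambda$ is disconnected, apply Lemma 6(1) to one component and Lemma 2 to a point of another. Again $b(-K)=0$.

Now let $\Lambda$ be nonempty and connected. By Lemma 2, $b(-K)\le1$, and $b(-K)=0$ if and only if a non-integral anticanonical divisor is disjoint from $\Lambda$. We claim that this happens if and only if there is a class $A$ with
$$A\perp\Lambda,\qquad A^2=a-2,\qquad 1\le a:=\deg A\le d-1.\tag{†}$$

Any component of such a divisor is a smooth rational curve of positive degree, so it satisfies (†).

Conversely, let $A$ satisfy (†). It is effective by Riemann–Roch. If it is nef, then $a\ge2$ and $A$ is free. Otherwise $A\cdot E<0$ for some $(-1)$-curve $E$, and
$$a-1\le(A-E)^2\le(a-1)^2/d.$$
This forces $a=1$ and $A=E$. In both cases $|A|$ has a member disjoint from $\Lambda$. The class $-K-A$ also satisfies (†), so the claim follows. By this symmetry we may assume $a\le d/2$.

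It remains to use the classification of irreducible root subsystems up to the Weyl group ([Dy]; see also [Do, Chapter 8]). Let $H,e_1,\dots,e_{9-d}$ be a standard basis of $\operatorname{Pic}X$.

- For $d=6,7$, every irreducible subsystem is orthogonal to $H$ or to $H-e_1$. Both classes give a solution of (†).
- For $d=5$, every proper irreducible subsystem of $A_4$ is conjugate into the $A_3$ orthogonal to $H-e_1$.
- For $d=4$, every proper irreducible subsystem of $D_5$ is conjugate into the $D_4$ orthogonal to $H-e_1$ or the $A_4$ orthogonal to $e_5$.
- For $d=4,5$, the full root system has orthogonal complement $\mathbb ZK$, so (†) has no solution.
- For $d=3,2$ we have $a=1$. These classes $A$ form one Weyl orbit. The roots orthogonal to $A$ form $D_5\subset E_6$ and $E_6\subset E_7$, respectively. The irreducible subsystems not conjugate into these are exactly those in the table. ∎

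With (P3) and (P5), this proves Theorem 1 when $K^2>0$.

## 5. The case $K^2=0$

In this section $F$ may be reducible or non-reduced. Call an effective divisor *proper* if it has no component in common with $F$.

**Lemma 9.**

1. *Let $C\not\ge F$ be effective and not proper, and let $Z=\min(C,F)$. Then $C\cdot Z\le\deg C-2$. In particular, a nef effective divisor $C\not\ge F$ of degree $\le1$ is proper.*
2. *The nef classes of degree 1 are the classes $E+cF$, with $E$ a $(-1)$-curve and $c\ge1$. For all $c\ge0$ we have $h^0(E+cF)=c+1$, and $|E+cF|$ has a proper member.*
3. *Let $\deg A=a\in\{1,2\}$ and $A^2\ge a-2$. If $A$ is nonnegative on every component of $F$, then $|A|$ has a proper member.*

*Proof.* (1) We have $0<Z<F$, so $Z^2\le-2$ by (P3). The divisors $C-Z$ and $F-Z$ have no common component. Hence
$$0\le(C-Z)\cdot(F-Z)=\deg C-C\cdot Z+Z^2.$$

(2) Let $D$ be nef of degree 1. Then $D-c(D)F$ is nef and orthogonal to a $(-1)$-curve $E$. Contracting $E$ and applying (P3) shows that this class is $F+E$. The formula for $h^0$ follows from (P2) and Riemann–Roch. It shows that some member does not contain $F$, and this member is proper by (1).

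(3) Every such class is effective by Riemann–Roch. We use induction on its intersection with an ample class.

If $A\cdot G<0$ for a $(-2)$-curve $G$, then $G$ is disjoint from $F$. The class $A-G$ again satisfies the hypotheses, and we are done by induction. If $A$ is nef, use (2) or (P2).

Otherwise $A\cdot E<0$ for a $(-1)$-curve $E$. The class $A-aE$ has degree 0, and its square is at least $a-2+2a-a^2=0$. By (P3), $A=aE+jF$. The bound on $A^2$ gives $j\ge0$. Now use (2). ∎

### Classes of degree zero

A nonzero nef class of degree 0 is $jF$ with $j\geq1$.

- If $j<m$, its only member is $jF$.
- If $j=m$, a second member does not contain $F$, so it is disjoint from $F$ by Lemma 9(1). Since $h^0(\mathcal O_F)=1$, the system $|mF|$ is a free pencil.
- If $j>m$, an integral member would lie in a member of this pencil, which is impossible.

This gives the values of $b(jF)$ in Theorem 1. We record one more standard fact.

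> (∗∗) If $F$ is integral or a reduced cycle of rational curves, then $m$ is the order of $\mathcal O_F(F)$.

Indeed, on such a curve a nontrivial line bundle of degree zero on every component has no cohomology. Apply this to the sequences $0\to\mathcal O((j-1)F)\to\mathcal O(jF)\to\mathcal O_F(jF)\to0$.

### Classes of positive degree

**Proposition 10.** *Let $D$ be nef with $\deg D\ge2$ and $b(D)>0$. Put $c=c(D)$. Then $N=D-cF$ is special.*

*Proof.* By Proposition 7 we may assume that $c\ge1$ and $F$ is not integral. Choose a $(-1)$-curve $E$ with $N\cdot E=0$, and let $p=E\cap F$.

The classes $N+jF$ with $j\ge0$ are free. The curve $E$ is $N$-good, so it is $(D-F)$-good by Lemma 3(2). By Lemmas 3(1) and 2, every non-integral member of $|D|$ passes through $p$. This rules out the following two situations.

**(S1)** *$N\sim A+B$, where $B>0$ misses $p$ and $A+F$ is nef of degree $\ge2$.*

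In this situation $A+cF$ is free. So $B$ plus a general member of $|A+cF|$ would miss $p$.

**(S2)** *There are disjoint $(-1)$-curves $B_1,B_2$ such that each $|N-B_i|$ has a member missing $p$.*

In this situation choose proper divisors $C_i\in|B_i+cF|$. Both must pass through $p$. As $C_i\cdot F=1$, they cut the same divisor on $F$, so $\mathcal O_F(B_1)\cong\mathcal O_F(B_2)$. But $h^0(\mathcal O_F(B_1))=1$, because $H^1(K+B_1)=0$. Hence $B_1\cap F=B_2\cap F$, a contradiction.

Now take a reduction $\pi:X\to Y$ of $N$ that contracts $E$ first, and put $y=\pi(E)$. Then $K_Y^2>0$, and $y$ lies on no $(-2)$-curve.

*Step 1: $\rho(Y)=2$.* Otherwise $A=N_Y+K_Y$ is nef. By (P3) there are three cases.

- Suppose $\deg A\ge2$. Some $B\in|-K_Y|$ misses $y$. For $K_Y^2\ge2$ this follows from (P2). For $K_Y^2=1$ it follows from $h^0(-K_Y)=2>h^0(-K_X)$. So (S1) holds.
- Suppose $K_Y^2=1$ and $N_Y=-2K_Y$. Since $E$ meets only one component of $F$, the surface $Y$ contains a $(-2)$-curve. Lemma 6(1) gives (S1).
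- Suppose $N_Y=-K_Y$ with $K_Y^2\ge2$. Lemma 6(1) or (2) gives (S1), unless $Y$ is del Pezzo of degree 2. In that case $\pi$ blows up at most two points of $Y$, and Lemma 6(3) gives (S2).

*Step 2: $N$ is a conic or cubic class.* On $Y=\mathbb F_n$ write $N_Y=uf+vh$ with $u,v\ge0$. The classes $f$ and $h$ are free of degree $\ge2$, so $u+v\ge2$ gives (S1). The class $h=2f+\sigma$ on $\mathbb F_2$ also gives (S1), with $B=\sigma$. The remaining possibilities are conic or cubic classes.

*Step 3: $N$ is special.* Suppose $N$ is a non-special cubic class. Some blown-up point of $\mathbb P^2$ is not the image of $E$. Let $B$ be the total transform of its exceptional curve. Then $N-B$ is a conic class, so (S1) holds.

Suppose $N$ is a non-special conic class. If no fibre contains a $(-2)$-curve, there are eight singular fibres. Taking $B_1,B_2$ in two of them that do not contain $E$ gives (S2).

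Otherwise let $\Phi$ be a fibre containing a $(-2)$-curve. We are free to choose $E$ in another singular fibre, so that $p\notin\Phi$. Since $\deg\Phi=2$, there are two cases.

- If $\Phi$ contains two $(-1)$-curves $E_1,E_2$, put $A=E_1+E_2$.
- If $\Phi$ contains one $(-1)$-curve $E_1$, with multiplicity 2, put $A=2E_1+G$, where $G$ is another component meeting $E_1$.

In both cases $A+F$ is nonnegative on the components of $A$, hence nef. Also $B=\Phi-A>0$; in the second case this is because $A\cdot E_1=-1$. So (S1) holds. ∎

By Lemma 9(2) and Proposition 10, the next result completes the case $K^2=0$.

**Proposition 11.** *Let $N$ be a $(-1)$-curve or a special class, let $c\ge1$, and put $D=N+cF$. Then $b(D)=1$ if (a), (b) and (c) hold, and $b(D)=0$ otherwise.*

*Proof.* Put $d=\deg N$. Then $N^2=d-2$ and $p_a(D)=cd$.

*Step 1: the curves orthogonal to $N$.* For $d\ge2$, let $\Lambda$ be the union of the $(-2)$-curves orthogonal to $N$. Points on $(-2)$-curves are never blown up, so induction on the blow-ups gives the following possibilities (compare [AGL, §2]).

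- If $d=3$, then $\Lambda$ has type $A_8$.
- If $d=2$, the singular fibre has nine components. Either $\Lambda$ has type $D_8$, or the fibre is a chain with a $(-1)$-curve at each end and $\Lambda$ has type $A_7$.

In types $A_8$ and $D_8$ we have
$$\Lambda^\perp=\mathbb ZN\oplus\mathbb ZF.\tag{‡}$$
Indeed, $\Lambda^\perp$ has rank 2, the class $N$ is primitive, and there is a $(-1)$-curve $E$ with $E\cdot N=0$ and $E\cdot F=1$. So in these two types no $(-2)$-curve and no class of degree 1 is orthogonal to $\Lambda$.

Suppose a component $G$ of $\Lambda$ is not contained in $F$. Then (b) fails. Also $G$ is $(D-F)$-good, since $D-F$ is free and trivial on $G$. So $b(D)=0$ by Lemma 3(1), as required. From now on assume $\Lambda\subset F$ when $d\ge2$.

*Step 2: $b(D)\le1$, and $b(D)=0$ if and only if $|D|$ has a non-integral proper member.*

Let $d=1$. By Lemma 9, $s_FH^0(D-F)$ is a hyperplane of decomposable sections. The sections outside it define exactly the proper members.

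Let $d\ge2$, and apply Lemma 2 at a point $x\in\Lambda$. Since $\Lambda$ is connected and orthogonal to $D$, a member misses $x$ if and only if it is disjoint from $\Lambda$. Proper members have this property.

Conversely, suppose $C\in|D|$ is disjoint from $\Lambda$ but not proper. Then $Z=\min(C,F)$ consists of $(-2)$-curves disjoint from $\Lambda$. For $d=3$ this contradicts (‡). For $d=2$ we get $C\cdot Z=N\cdot Z\ge1$, which contradicts Lemma 9(1).

*Step 3: if (a), (b) and (c) hold, then $b(D)=1$.* Suppose $C$ is a non-integral proper member.

If $d\ge2$, then $C$ has no component of degree 1. Such a component would have class $E+jF$ by Lemma 9(2), with $E$ a $(-1)$-curve disjoint from $\Lambda$. This is excluded by (c) or by (‡).

Since $d\le3$, in all cases $C=A+B$, where $A$ is integral of degree $d$ and $B>0$ is disjoint from $F$. Then
$$0\le p_a(A)=cd-D\cdot B+\tfrac12B^2.$$

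If $B^2=0$, then $B\sim jF$ with $j\ge m$. The inequality gives $c\ge j\ge m$, contrary to (a).

If $B^2<0$, then $B$ contains a $(-2)$-curve $G\not\subset F$. Since $D$ is nef, $N\cdot G=D\cdot G\le D\cdot B<cd$, contrary to (b).

*Step 4: if one of the conditions fails, then $b(D)=0$.*

If (a) fails, add proper members of $|mF|$ and $|N+(c-m)F|$.

If (b) fails for $G$, then $G$ is disjoint from $F$, and
$$(D-G)^2=d-2+2(cd-N\cdot G-1)\ge d-2.$$
By Lemma 9(3), $|D-G|$ has a proper member. Add $G$ to it.

Suppose (c) fails. Then $d=2$, and some $(-1)$-curve $A$ is disjoint from $\Lambda$. By (‡), $\Lambda$ has type $A_7$. Contract eight components of the singular fibre, starting from one end, to get $X\to\mathbb F_n$.

Let $e_1,\dots,e_8$ be the exceptional classes, and let $\sigma$ be the pullback of a minimal section. The components of $\Lambda$ are the classes $e_i-e_{i+1}$. Hence
$$\Lambda^\perp=\langle N,\sigma,\textstyle\sum e_i\rangle=\langle N,\sigma,F\rangle .$$
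This lattice contains the class $A$ of degree 1, and $\deg\sigma=2-n$. So $n=1$.

Modulo $F$, the classes of degree 1 in $\Lambda^\perp$ are $A_t=tN+(1-2t)\sigma$ with $t\in\mathbb Z$. If $A\equiv A_t$, then $N-A\equiv A_{1-t}$.

The curve $A$ meets exactly one component of $F$, with intersection number 1. That component is not in $\Lambda$, so $N$ is positive on it. Thus both $A_t$ and $A_{1-t}$ are nonnegative on all components of $F$. By convexity, so are $A_0$ and $A_1$.

The classes $A_0$ and $A_1+cF$ have degree 1, and their squares are $-1$ and $2c-3\ge-1$. By Lemma 9(3), both have proper members. Their sum is $D$. ∎

## 6. The case $K^2<0$

Here $F$ is integral. Section 2 and Proposition 7 settle all classes except those of degree 0 or 1.

**Claim.** *A class of degree 0 or 1 lies in $M$ if and only if it has a member not containing $F$.*

Each component of such a member is a $(-1)$-curve, a $(-2)$-curve, or a nef curve of degree $\le1$. Those of degree 0 are disjoint from $F$. So the class lies in $M$.

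For the converse, it suffices to treat a nef class $A\ne0$ that has degree 1 or is trivial on $F$. Take a reduction $X\to Y$ of $A$. It maps $F$ isomorphically onto an anticanonical curve of $Y$.

- If $K_Y^2>0$, then $A_Y=-K_Y$ by (P3), and this class moves in a pencil.
- If $K_Y^2\le0$ and $\deg A-K_Y^2>0$, then $A_Y+K_Y$ is nef of positive degree. Its $H^1$ vanishes by (P2), so a nonzero section of $A|_F$ lifts.
- If $K_Y^2=\deg A=0$, then $A_Y=-jK_Y$. By (∗∗), $j$ is a multiple of the index of $Y$, so $A_Y$ is free.

This proves the claim.

Now let $D\ne0$ have degree 0 or 1. The subspace $s_FH^0(D-F)$ consists of decomposable sections, and its codimension is at most $h^0(D|_F)\le1$. So $b(D)\le1$. Equality holds if and only if members not containing $F$ exist and are all integral. By the claim, this says that $D$ is an irreducible element of $M$.

Theorem 1 is proved. ∎

## 7. Consequences

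In this section the ground field is $\mathbb C$.

**Corollary 12.** *Let $X$ be the blow-up of $\mathbb P^2$ at $n\ge9$ very general points of a smooth cubic. Then $R(X)$ is minimally generated by $s_F$, the equations of the $(-1)$-curves, and one section in each nef class of degree 1. For $n=9$ these nef classes are all the classes $E-cK$ with $c\ge1$.*

*Proof.* The restriction $K^\perp\to\operatorname{Pic}F$ is injective, so no curve is disjoint from $F$. Thus there are no $(-2)$-curves, and hence no special classes. For $n=9$ we have $m=\infty$. For $n>9$ the monoid $M$ is generated in degree 1. Apply Theorem 1. ∎

A surface with $K^2=0$ and $m<\infty$ is *extremal* if its $(-2)$-curves span a lattice of rank 8 modulo $F$. By [AL], these are exactly the admissible surfaces with $K^2=0$ and finitely generated Cox ring.

**Corollary 13.** *Let $X$ be extremal of index $m$ with $F$ integral. Let $E$ be a $(-1)$-curve and $\alpha\ge1$. Then $b(E-\alpha K)=1$ if and only if $E\cdot G\ge\alpha$ for all $(-2)$-curves $G$. This forces $\alpha\le m/3$.*

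*Conversely, if $3\nmid m$ and $1\le\alpha\le m/3$, there are such $X$ and $E$ with $F$ smooth and $b(E-\alpha K)=1$.*

*Proof.* Some member of $|mF|$ has at least three components. Otherwise there would be eight reducible fibres, contributing at least 16 to the Euler number 12. So condition (b) implies $m=E\cdot mF\ge3\alpha$, and hence (a).

For the converse we prescribe the restriction map to $F$, in the spirit of [LT]. In the lattice with standard basis $H,e_1,\dots,e_9$, put $\delta=3H-\sum e_i$. This lattice is $\mathbb Ze_9\oplus\mathbb Z\delta\oplus L$, where $L=\langle e_9,\delta\rangle^\perp$ has type $E_8$. Choose a sublattice $Q\subset L$ of type $4A_2$. Then $L/Q\cong(\mathbb Z/3)^2$.

Take an elliptic curve $F$, a class $\tau\in\operatorname{Pic}^0F$ of order $m$, and a homomorphism $\iota:L\to(\operatorname{Pic}^0F)[3]$ with kernel $Q$. Since $3\nmid m$, there is a homomorphism $\psi:L\to\mathbb Z/m$ sending each simple root of $Q$ to $\alpha$. Define a homomorphism $\varphi$ to $\operatorname{Pic}F$ by sending $e_9$ to any point and setting
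$$\varphi(\delta)=\tau,\qquad\varphi(v)=\iota(v)-\psi(v)\tau\quad(v\in L).$$

Embed $F$ in $\mathbb P^2$ by $\varphi(H)$. Blow up the points $\varphi(e_1),\dots,\varphi(e_9)$ successively on the strict transforms of $F$. The resulting surface has restriction map $\varphi$. Its index is $m$ by (∗∗), and $E=e_9$ is a $(-1)$-curve.

A $(-2)$-curve has class $G=v+j\delta$, where $v$ is a root of $L$, $j=E\cdot G\ge0$, and $\varphi(G)=0$. Hence $v\in Q$, and $j\equiv\psi(v)\in\{\pm\alpha,\pm2\alpha\}\pmod m$. Since $3\alpha\le m$, we get $j\ge\alpha$.

It remains to check extremality. For a root $v$ of $Q$, choose $j\gg0$ such that $A=v+j\delta$ is trivial on $F$. Then $h^2(A)=h^2(A+K)=0$, so $h^1(A)\ge h^1(\mathcal O_F)=1$. As $\chi(A)=0$, the class $A$ is effective. Its components are $(-2)$-curves or have class a multiple of $F$. So the $(-2)$-curves span $Q$ modulo $F$. ∎

**Corollary 14.** *Let $K^2=0$, let $F$ be integral, and suppose $|mF|$ has a member of type $II^*$. Then the number of minimal generators of degree 1 is the coefficient of $t^m$ in*
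$$\frac1{(1-t^{30})(1-t)(1-t^2)^2(1-t^3)^2(1-t^4)^2(1-t^5)(1-t^6)}.$$

*Proof.* Write the fibre as $\sum_{i=0}^8a_iG_i$, with $a=(1,2,3,4,5,6,4,2,3)$. There are no other $(-2)$-curves, and $G_1,\dots,G_8$ form a basis of the unimodular lattice $F^\perp/\mathbb ZF$. So $A\mapsto(A\cdot G_i)$ identifies the classes of degree 1 modulo $F$ with the vectors $x\in\mathbb Z^9$ satisfying $\sum a_ix_i=m$.

Each coset contains one class of square $-1$. By the proof of Lemma 9(3), this class is a $(-1)$-curve if and only if $x\ge0$ (compare [LT]). By Corollary 13, the generators of degree 1 correspond to the pairs $(x,c)$ with $0\le c\le\min x_i$. Substitute $x_i=x_i'+c$ and use $\sum a_i=30$. ∎

For $m=1,\dots,5$ the coefficients are $1,3,5,10,15$. With the nine $(-2)$-curves added, they match the counts of negative curves in [AP, Table 1]. In this family the ample generators first appear at $m=60$. Their number grows like $m^9$, while the number of negative curves grows like $m^8$.

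**Corollary 15.** *For every $m\ge2$ there is an extremal surface of index $m$ with a cubic class $H$ such that*
$$b(-mK)=1\qquad\text{and}\qquad b(H-cK)=1\quad(1\le c<m).$$

*Proof.* Blow up the node of a nodal plane cubic. Then, seven more times, blow up a point where the strict transform of the cubic meets the last exceptional curve. This gives an anticanonical cycle of eight $(-2)$-curves and one $(-1)$-curve.

Blow up a point $y$ of that $(-1)$-curve which is not a node of the cycle. Now $F$ is a cycle of nine $(-2)$-curves. As $y$ varies, $\mathcal O_F(F)$ takes every value in $\operatorname{Pic}^0F\cong\mathbb C^*$. Choose a value of order $m$.

By (∗∗), the surface is extremal of index $m$. The pullback $H$ of a line is special. For reasons of rank, every $(-2)$-curve lies in $F$. So $r(mF)=1$, and conditions (b) and (c) are vacuous for $N=H$. Apply Theorem 1(4). ∎

The classes in Corollary 15 are sums of two nonzero nef classes, and they have degree 0 or 3. So they belong to none of the three types in the main theorem of [AP], as stated in the arXiv version. The proof of [AP, Proposition 2.5] uses that nef classes have no smooth rational fixed components, and this fails for $-K$ when the multiple fibre is reducible. Theorem 1(4) supplies all the missing generators.
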